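\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\sg}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\mbr}{\medbreak}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
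\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Alcoves and generic centralizers]{Alcoves and generic centralizers in
Newton strata of the adjoint quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split connected reductive group over $F=\bC((\eps))$ whose derived
group is simply connected. Boyarchenko and Sabitova determined the centralizer
of a regular semisimple element of $G(F)$ lying over a generic point of a Newton
stratum in the adjoint quotient. We give a short proof of their theorem, with
the same explicit generic set. Their analogue of Springer's theory of regular
elements, and their use of the connectedness theorem for centralizers, are
replaced by the remark that a line contained in no wall of an affine Weyl group
meets an alcove.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

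\section*{Introduction}

Let $F=\bC((\eps))$ and $\ga\in GL_n(F)$. Consider a side of the Newton polygon
of the characteristic polynomial of $\ga$, with slope $d/r$ in lowest terms and
width $kr$. It accounts for $kr$ eigenvalues of $\ga$, and the standard
generator of $\Gal(\Fb/F)$ multiplies their leading coefficients by a primitive
$r$-th root of unity. Generically these leading coefficients are distinct, so
the eigenvalues are permuted in $k$ cycles of length $r$. Thus the polygon
determines the centralizer of a generic $\ga$ as a torus over $F$.

\mbr

Kottwitz \cite{k} defined Newton strata $\bA(F)_\nu$ in the adjoint quotient
$\bA=A/W$ of any split connected reductive group $G$ with simply connected
derived group. Here $A$ is a split maximal torus and $W$ is the Weyl group.
Answering a question of his, Boyarchenko and Sabitova \cite{bs} proved that
over a generic point of $\bA(F)_\nu$ the centralizer is the twist of $A$ by an
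explicit element $w(\nu)\in W$. This element is the linear part of an affine
transformation that preserves an alcove of the Levi subgroup $M$ attached to
$\nu$. Our purpose is to give a simpler proof of this theorem (Theorem
\ref{t:main}) and of its precise form (Theorem \ref{t:precise}).

\mbr

As for $GL_n$, taking leading coefficients produces an equation $h(u)=zu$,
where $h$ is in the Weyl group of $M$, the element $u\in A(\bC)$ is regular in
$M$, and $z$ is central in $M$. The difficulty is to recover the conjugacy class
of $h$ from this equation. The proof in \cite{bs}, which is the only earlier one
known to us, passes from $G$ to $M$, then to the derived group of $M$, and then
to its simple factors. For these it establishes a version of Springer's
conjugacy theorem for regular elements \cite{s}, by studying the fixed locus of
a central element on the adjoint quotient. It also uses the connectedness of
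semisimple centralizers \cite{ss} to compare two notions of regularity.

\mbr

We take logarithms instead. If $x+\sqrt{-1}\,y$ is a suitably normalized
logarithm of $u$, then an affine transformation with linear part $h$ moves every
point of $x+\bR y$ by the central vector $\nu$. Since $u$ is regular, $x+\bR y$
meets an alcove. The transformation must preserve that alcove, so $h$ is
conjugate to $w(\nu)$ by the definition of $w(\nu)$. This step uses only the
simple transitivity of the affine Weyl group on alcoves, which is already needed
to state the theorem. It takes place in the torus $A$ itself, so no reduction to
smaller groups is required.

\mbr

Several ingredients are taken from \cite{bs} and proved again here: the generic
set $X_\nu$, the passage to leading coefficients, the description of a
centralizer as a twist, and the use of the barycenter of an alcove to show that
$X_\nu$ is nonempty. The last idea is credited there to Kottwitz, and a similar
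one to Serre. The use of alcoves to study the action of $W$ on a torus is
classical; see \cite[Ch.~VI, \S2, Exercise 1]{b} and \cite{st}. For $u$ in the
compact torus, our Proposition \ref{p:alcove}(a) is essentially Lemma 3.1.4 of
Borel, Friedman and Morgan \cite{bfm}. Bonnaf\'e \cite[\S\S1, 3]{bon} obtains
closely related descriptions of stabilizers after reducing to elements of finite
order. Splitting a logarithm into real and imaginary parts before applying
simple transitivity is also a known device: it appears, for instance, in the
proof of Steinberg's connectedness theorem given by Su \cite{su}. Our
contribution is to show that these elementary means suffice for the theorem of
\cite{bs}.

\mbr

Section \ref{s:notation} recalls the definitions and Section \ref{s:main}
contains the statements. The proof proper is Section \ref{s:alcoves}. The
eigenvalue formula and the monodromy construction of \cite{bs} are separate from
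its main theorem, and we do not discuss them.

\section{Notation and standard facts}\label{s:notation}

We follow the conventions of \cite{k} and \cite{bs}. A reader who knows these
papers needs only the notation \eqref{e:leading} and that of
\S\ref{ss:alcoves}.

\subsection{The group and its adjoint quotient}\label{ss:group}
Let $G$ be a connected reductive group over $\bC$ with simply connected derived
group. Fix a maximal torus $A$ and a Borel subgroup containing it. Write $R$ for
the set of roots, $\al_1,\dots,\al_l$ for the simple roots, and $W$ for the Weyl
group, and put $\fa=X_*(A)\otimes\bR$. The hypothesis on the derived group lets
us choose a basis $\om_1,\dots,\om_n$ of $X^*(A)$ with
\[
\langle\om_i,\al_j^\vee\rangle=\delta_{ij}\qquad(1\le i\le n,\ 1\le j\le l).
\]
Let $e^\chi\in\bC[A]$ be the function given by a character $\chi$, and put
$c_i=\sum_{\chi\in W\om_i}e^\chi$. Then
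\[
\bC[A]^W=\bC[c_1,\dots,c_n,c_{l+1}^{-1},\dots,c_n^{-1}],
\]
and $c=(c_1,\dots,c_n)$ identifies $A/W$ with $\bA=\bG_a^l\times\bG_m^{n-l}$;
see \cite[\S1.5]{k}.

\subsection{The field $F$ and leading terms}\label{ss:field}
We regard $G$, $A$ and $\bA$ also over $F=\bC((\eps))$. The Galois group of
$\Fb=\bigcup_N\bC((\eps^{1/N}))$ over $F$ is topologically generated by the
automorphism $\sg$ with $\sg(\eps^q)=\exp(2\pi\sqrt{-1}\,q)\,\eps^q$ for
$q\in\bQ$. The map $c:A(\Fb)\to\bA(\Fb)$ is surjective, it commutes with $\sg$,
and its fibers are the $W$-orbits. Hence
\begin{equation}\label{e:rational}
c(a)\in\bA(F)\iff\sg(a)=h(a)\text{ for some }h\in W.
\end{equation}

We normalize the valuation by $\val(\eps^q)=-q$ and $\val(0)=-\infty$, so that
$\val$ is the order of the pole. The valuation of a sum of two elements is at
most the larger of their valuations, with equality if these differ.

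Leading terms are multiplicative. So for each $a\in A(\Fb)$ there are unique
elements $\nu_a\in X_*(A)\otimes\bQ$ and $u_a\in A(\bC)$ such that
\begin{equation}\label{e:leading}
\chi(a)=\chi(u_a)\,\eps^{-\langle\chi,\nu_a\rangle}
+(\text{higher powers of }\eps)\qquad\text{for all }\chi\in X^*(A).
\end{equation}
The maps $a\mapsto\nu_a$ and $a\mapsto u_a$ are $W$-equivariant.

\subsection{Newton strata}\label{ss:strata}
A dominant element $\nu\in\fa$ determines a standard Levi subgroup $M$, with
root system
\[
R_M=\{\al\in R\mid\langle\al,\nu\rangle=0\}.
\]
Its Weyl group $W_M$ is the stabilizer of $\nu$ in $W$
\cite[Ch.~V, \S3, no.~3]{b}. Let $\fa_M\subseteq\fa$ be the subspace fixed by
$W_M$, that is, the common kernel of the roots in $R_M$. Let $p_M:\fa\to\fa_M$
be the projection given by averaging over $W_M$, and put $\La_M=p_M(X_*(A))$.

The set $\cN_G$ consists of the dominant $\nu$ that lie in the corresponding
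lattice $\La_M$. \emph{From now on we fix $\nu\in\cN_G$, and $M$ denotes its
Levi subgroup.} The Newton stratum of $\nu$ is
\[
\bA(F)_\nu=\bA(F)\cap\{c(a)\mid a\in A(\Fb),\ \nu_a=\nu\}.
\]
Equivalently \cite[Theorem 1.5.2(4),(5)]{k}, it is the set of points
$b=(b_1,\dots,b_n)$ of $\bA(F)$ such that
\begin{equation}\label{e:box}
\begin{aligned}
\val b_i&\le\langle\om_i,\nu\rangle
&&\text{if }i\le l\text{ and }\langle\al_i,\nu\rangle=0,\\
\val b_i&=\langle\om_i,\nu\rangle&&\text{for all other }i.
\end{aligned}
\end{equation}

We give $\bA(F)_\nu$ the topology whose closed sets are cut out by complex
polynomials in finitely many Laurent coefficients of the $b_i$. A property holds
for \emph{generic} $b$ if it holds on a dense open subset. By \eqref{e:box}, the
stratum is obtained from a product of copies of $\bC$ by requiring finitely many
coordinates to be nonzero. Since a product of nonzero polynomials is nonzero,
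every nonempty open subset of $\bA(F)_\nu$ is dense.

\begin{rem}
The equivalence of the two descriptions of the stratum is background for
\cite{bs} as well. For completeness, here is a proof.

Suppose that $\nu_a$ is dominant. For $i>l$ we have $c_i=e^{\om_i}$. For
$i\le l$, any $\chi\ne\om_i$ in $W\om_i$ can be moved to $\om_i$ by simple
reflections, each of which adds a positive integer multiple of a simple root.
The last of these roots is $\al_i$, because the other simple reflections fix
$\om_i$. Thus $\langle\chi,\nu_a\rangle\le\langle\om_i-\al_i,\nu_a\rangle$, and
$c(a)$ satisfies \eqref{e:box} with $\nu_a$ in place of $\nu$.

Every $b$ has the form $c(a)$ with $\nu_a$ dominant. So it remains to see that
if $b$ satisfies \eqref{e:box} for two dominant elements $\nu,\nu'$, then
$\nu=\nu'$. The numbers $d_i=\langle\om_i,\nu-\nu'\rangle$ vanish for $i>l$, so
$\nu-\nu'=\sum_{i\le l}d_i\al_i^\vee$. For $i\le l$, conditions \eqref{e:box}
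give $d_i\langle\al_i,\nu\rangle\le0\le d_i\langle\al_i,\nu'\rangle$. For a
$W$-invariant inner product we therefore have
$\|\nu-\nu'\|^2=\sum_{i\le l}d_i(\al_i^\vee,\nu-\nu')\le0$, as required.
\end{rem}

\subsection{Alcoves and the element $w(\nu)$}\label{ss:alcoves}
The \emph{walls} are the hyperplanes $\{v\in\fa\mid\langle\al,v\rangle=k\}$ with
$\al\in R_M$ and $k\in\bZ$. The \emph{alcoves} are the connected components of
the complement of their union. Each alcove is the product of $\fa_M$ with a
bounded convex open subset of $\Ker p_M$. In particular, translations by
elements of $\fa_M$ preserve every alcove.

The group $\Wt_M=X_*(A)\rtimes W_M$ acts on $\fa$ and permutes the alcoves. We
write $t_\la h$ for its element $v\mapsto h(v)+\la$, and call $h$ the
\emph{linear part} of this element. There is a surjective homomorphism
\[
\kappa:\Wt_M\longrightarrow\La_M,\qquad t_\la h\longmapsto p_M(\la).
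\]
The space $\Ker p_M$ is spanned by the simple coroots of $M$, and pairing with
the $\om_i$ shows that $X_*(A)\cap\Ker p_M$ is the coroot lattice of $M$. Hence
$\Ker\kappa$ is the affine Weyl group of $M$, which acts simply transitively on
the alcoves \cite[Ch.~VI, \S2, no.~1]{b}.

Consequently, for each alcove $C$ and each $\mu\in\La_M$ there is exactly one
element $\tau_C(\mu)\in\kappa^{-1}(\mu)$ that preserves $C$. Let $\psi_M(\mu)$
be the linear part of $\tau_{C_0}(\mu)$, where $C_0$ is the fundamental alcove,
and put
\[
w(\nu)=\psi_M(\nu).
\]
This is the element defined in \cite[\S1.9]{k} and \cite[\S\S1.5--1.6]{bs}. Note
that $\psi_M(0)=1$. By uniqueness, $\tau_{gC_0}(\mu)=g\,\tau_{C_0}(\mu)\,g^{-1}$
for $g\in\Ker\kappa$. So for every alcove $C$,
\begin{equation}\label{e:anyalcove}
\text{the linear part of $\tau_C(\mu)$ is conjugate in $W_M$ to $\psi_M(\mu)$.}
\end{equation}

\subsection{Centralizers and twists}
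An element $\ga\in G(F)$ is \emph{regular semisimple} if its centralizer $G_\ga$
is a maximal torus. It is then conjugate under $G(\Fb)$ to some $a\in A(\Fb)$,
and its image in the adjoint quotient is $f(\ga)=c(a)$.

For $w\in W$, the \emph{twist} $A^w$ is the $F$-torus with character group
$X^*(A)$ on which $\sg$ acts by $\chi\mapsto\chi\circ w^{-1}$. Conjugate
elements of $W$ give isomorphic twists.

\section{The main theorem and its precise form}\label{s:main}

In this section we state the theorem and reduce it to an assertion about the
action of $\sg$ on $A(\Fb)$.

\subsection{Main result}
The following is Theorem 2.1 of \cite{bs}.

\begin{thm}\label{t:main}
Let $\nu\in\cN_G$. For generic $b\in\bA(F)_\nu$, every regular semisimple
$\ga\in G(F)$ with $f(\ga)=b$ satisfies $G_\ga\cong A^{w(\nu)}$ over $F$.
\end{thm}

\subsection{The generic set $X_\nu$}
Put
\[
\Om=\prod_{\al\in R}(1-e^\al),\qquad
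m_\nu=\sum_{\al\in R}\max\{0,\langle\al,\nu\rangle\}.
\]
The function $\Om$ is $W$-invariant, so we may also regard it as a function on
$\bA$. As in \cite{bs}, let
\[
X_\nu=\{b\in\bA(F)_\nu\mid\val\Om(b)=m_\nu\}.
\]
The next statement includes Theorems 2.3 and 2.4 of \cite{bs}.

\begin{thm}\label{t:precise}
The set $X_\nu$ is nonempty and open in $\bA(F)_\nu$. If $a\in A(\Fb)$ and
$c(a)\in X_\nu$, then there is a unique $h\in W$ with $\sg(a)=h(a)$, and both
$h$ and $h^{-1}$ are conjugate to $w(\nu)$.
\end{thm}

\begin{lem}\label{l:twist}
Theorem $\ref{t:main}$ follows from Theorem $\ref{t:precise}$.
\end{lem}

\begin{proof}
The open set $X_\nu$ is dense by \S\ref{ss:strata}. Let $f(\ga)\in X_\nu$, and
choose $g\in G(\Fb)$ such that $a=g\ga g^{-1}$ lies in $A(\Fb)$. The torus $G_a$
contains $A$ and hence equals $A$, so conjugation by $g$ is an isomorphism
$\phi:G_\ga\to A$ over $\Fb$. Both tori are defined over $F$, so $\sg(g)g^{-1}$
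normalizes $A$. Its class $h\in W$ satisfies $\sg(a)=h(a)$ and
$\sg(\phi)=h\circ\phi$. Thus $\sg$ sends the character $\chi\circ\phi$ of
$G_\ga$ to $\chi\circ h\circ\phi$. This means that $G_\ga\cong A^{h^{-1}}$, and
$h^{-1}$ is conjugate to $w(\nu)$ by Theorem \ref{t:precise}.
\end{proof}

\section{A result about alcoves}\label{s:alcoves}

We state a proposition about the complex torus $A(\bC)$, deduce Theorem
\ref{t:precise} from it, and then prove it.

\subsection{The statement}
Define $\Exp:\fa\otimes_\bR\bC\to A(\bC)$ by
\[
\chi(\Exp z)=\exp\bigl(-2\pi\sqrt{-1}\,\langle\chi,z\rangle\bigr),
\qquad\chi\in X^*(A).
\]
This is a surjective $W$-equivariant homomorphism with kernel $X_*(A)$. Call
$u\in A(\bC)$ \emph{$M$-regular} if $\al(u)\ne1$ for all $\al\in R_M$.

\begin{prop}\label{p:alcove}
Let $\mu\in\La_M$ and $h\in W_M$, and consider the equation
\begin{equation}\label{e:key}
h(u)=\Exp(\mu)\,u,\qquad u\in A(\bC).
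\end{equation}
\begin{enumerate}[\upshape(a)]
\item If it has an $M$-regular solution, then $h$ is conjugate in $W_M$ to
$\psi_M(\mu)$.
\item If $h=\psi_M(\mu)$, then it has an $M$-regular solution.
\end{enumerate}
\end{prop}

\subsection{Deduction of Theorem \ref{t:precise} from Proposition
\ref{p:alcove}}\label{ss:deduction}
We first record two facts about an element $a\in A(\Fb)$ with $\nu_a=\nu$.
Applying $\sg$ to \eqref{e:leading} gives
\begin{equation}\label{e:sigma}
\nu_{\sg(a)}=\nu,\qquad u_{\sg(a)}=\Exp(\nu)\,u_a.
\end{equation}
Next, for a root $\al\notin R_M$ we have
$\val(1-\al(a))=\max\{0,\langle\al,\nu\rangle\}$. For $\al\in R_M$ we have
$\val(1-\al(a))\le0$, with equality exactly when $\al(u_a)\ne1$. Summing over
all roots, we get
\begin{equation}\label{e:disc}
\val\Om(a)\le m_\nu,\text{ with equality if and only if $u_a$ is $M$-regular.}
\end{equation}

\mbr\noindent\emph{The set $X_\nu$ is nonempty.}
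Write $w=w(\nu)$. By Proposition \ref{p:alcove}(b) there is an $M$-regular $u$
with $w(u)=\Exp(\nu)u$. Define $a\in A(\Fb)$ by
$\chi(a)=\chi(u)\eps^{-\langle\chi,\nu\rangle}$ for all $\chi$, so that
$\nu_a=\nu$ and $u_a=u$. Since $w$ fixes $\nu$, we have
$w(a)=\Exp(\nu)a=\sg(a)$. Hence $c(a)\in X_\nu$ by \eqref{e:rational} and
\eqref{e:disc}.

\mbr\noindent\emph{The set $X_\nu$ is open.}
Choose $N\ge0$ such that $P=(c_{l+1}\cdots c_n)^N\Om$ is a polynomial in
$c_1,\dots,c_n$, and put $m=m_\nu+N\sum_{i>l}\langle\om_i,\nu\rangle$. By
\eqref{e:box} and \eqref{e:disc}, we have $\val P(b)\le m$ on $\bA(F)_\nu$, with
equality exactly on $X_\nu$. So $X_\nu$ is the set where the coefficient of
$\eps^{-m}$ in $P(b)$ is nonzero. The $b_i$ have poles of bounded order on the
stratum, so this coefficient is a polynomial in finitely many of their Laurent
coefficients.

\mbr\noindent\emph{The element $h$.}
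Let $c(a)\in X_\nu$. By \eqref{e:rational} there is $h\in W$ with $\sg(a)=h(a)$.
Replacing $a$ by $s(a)$, where $s\in W$, replaces $h$ by $shs^{-1}$, so we may
assume that $\nu_a=\nu$. Then $u=u_a$ is $M$-regular by \eqref{e:disc}, and
\eqref{e:sigma} gives
\[
h(\nu)=\nu,\qquad h(u)=\Exp(\nu)\,u.
\]
The first equation says that $h\in W_M$, and the two together imply
\[
h^{-1}(u^{-1})=\Exp(\nu)\,u^{-1}.
\]
By Proposition \ref{p:alcove}(a), both $h$ and $h^{-1}$ are conjugate to
$w(\nu)$.

Finally, if $s\in W$ fixes $a$, then it fixes $\nu$ and $u$. Proposition
\ref{p:alcove}(a) with $\mu=0$ shows that $s=1$. Hence $h$ is unique. \qed

\subsection{Proof of Proposition \ref{p:alcove}}
(a) Write the $M$-regular solution as $u=\Exp(x+\sqrt{-1}\,y)$ with
$x,y\in\fa$. Equation \eqref{e:key} says that for some $\la\in X_*(A)$,
\[
h(x)+\la=x+\mu,\qquad h(y)=y.
\]
Put $\tau=t_\la h$. Applying $p_M$ to the first equation gives
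$\kappa(\tau)=\mu$, and the two equations together give
\[
\tau(x+ty)=x+ty+\mu\qquad\text{for all }t\in\bR.
\]

Each wall contains $x+ty$ for at most one value of $t$. Indeed, otherwise some
$\al\in R_M$ would satisfy $\langle\al,y\rangle=0$ and
$\langle\al,x\rangle\in\bZ$, and then $\al(u)=1$. There are only countably many
walls, so some point $v=x+ty$ lies in an alcove $C$. Since $\mu\in\fa_M$, the
point $\tau(v)=v+\mu$ also lies in $C$. Therefore $\tau$ preserves $C$, that is,
$\tau=\tau_C(\mu)$. By \eqref{e:anyalcove}, its linear part $h$ is conjugate to
$\psi_M(\mu)$.

\mbr

(b) Write $\tau_{C_0}(\mu)=t_\la h$, so that $p_M(\la)=\mu$. The affine
transformation $v\mapsto h(v)+\la-\mu$ preserves both $C_0$ and $\Ker p_M$. It
therefore fixes the barycenter $v_0$ of the bounded convex set
$C_0\cap\Ker p_M$. Thus $h(v_0)+\la=v_0+\mu$, and $u=\Exp(v_0)$ solves
\eqref{e:key}. This solution is $M$-regular because $v_0$ lies in $C_0$, and
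hence on no wall. \qed

\mbr

This completes the proof of Theorem \ref{t:precise}, and with it the proof of
Theorem \ref{t:main}.

\end{document}
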